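# Infinitesimally Euclidean surfaces via square tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lytchak and Soultanis proved that three notions of infinitesimally Euclidean behaviour agree on length surfaces of locally finite area. We give a short proof that does not use the uniformization of metric surfaces, weak differentiable structures, or any coarea formula. The Sobolev maps we need are constructed directly, as limits of square tilings.

## 1. Introduction

A *metric surface* is a separable metric space $(X,d)$, homeomorphic to a surface without boundary, on which $\mathcal H^2$ is locally finite. The normalization of $\mathcal H^2$ is irrelevant here, so we define it by the sums $\sum(\operatorname{diam}U_i)^2$. Sobolev spaces are defined by upper gradients, and $|Df|$ is the minimal weak upper gradient.

A seminorm is *Euclidean* if its square is a quadratic form. Every degenerate seminorm on $\mathbb R^2$ is Euclidean.

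**Theorem** ([LS, Theorem 1.1]). *For a metric surface $X$ that is a length space, the following are equivalent.*

*(i) $X$ has property (ET): the approximate metric differential of every $u\in W^{1,2}(\mathbb D,X)$ is Euclidean almost everywhere.*

*(ii) $(X,d,\mathcal H^2)$ is infinitesimally Hilbertian: $W^{1,2}(X)$ is a Hilbert space.*

*(iii) Every countably 2-rectifiable subset of $X$ has a Euclidean approximate tangent plane at $\mathcal H^2$-almost every point.*

**Previous work.** To my knowledge, the only earlier proof is that of Lytchak and Soultanis [LS]. It uses:

- the uniformization theorem of Meier–Wenger and Ntalampekos–Romney [MW, NR1, NR2];
- Meier and Rajala's analysis of the singular part of a surface [MR];
- the weak charts of Eriksson-Bique and Soultanis [ES];
- a key lemma based on the Sobolev coarea formula and the decomposition of planar level sets into curves.

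**What is new.** We prove the full theorem without these four ingredients. The main observation is that no parametrization of $X$ is needed. It suffices to have Sobolev maps with an energy bound and the right boundary values, and we never have to show that they are continuous, surjective or monotone. Section 3 constructs such maps from scratch. One Jacobian integral then gives a rectifiable set that carries all curves (Section 4). This yields an explicit formula for $|Df|$ (Section 5), and the theorem follows (Section 6).

**Borrowed ideas.** Lemma 2 is a form of the square tiling theorem of Schramm [S] and Cannon–Floyd–Parry [CFP]; see also [Lo, Chapter 6]. Parametrizing surfaces by discrete conformal structures goes back to [C, BK]. Lemma 4 is a version of [MR, Proposition 5.3], proved here by the classical argument for Besicovitch's inequality. The Fubini argument in Section 6 is from [LS], which also remarks that its key lemma has another proof for weakly quasiconformal maps of bounded multiplicity. Whatever we use from this list is proved below.

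## 2. Standard facts

Write $\square=(0,1)^2$. A *patch* is a bi-Lipschitz map from a compact subset of $\mathbb R^2$ into $X$. Besides the Schoenflies theorem and classical real analysis, we use the following.

**(F1) Metric differentials** [K; AK, §5]. A patch has almost everywhere a metric differential, which is a norm. Two patches give isometric norms at almost every common point of their images. Thus (iii) says that every patch is *Euclidean*, meaning that almost all these norms are. A unit-speed curve $\gamma$ satisfies, for almost every $t$,
$$d(\gamma(t-a),\gamma(t+b))=a+b+o(a+b)\qquad(a,b\ge0).$$

**(F2) Sobolev maps** [HKST, Chapter 7; LW, §4]. A measurable map $u$ from $\square$ to a compact metric space has a $W^{1,2}$ representative if the functions $f\circ u$, for $f$ 1-Lipschitz, have weak gradients bounded by a single $L^2$ function.

For a $W^{1,2}$ map $u$ on a planar domain, let $s_z$ be its approximate metric differential. For each vector $v$, the function $s_z(v)$ is the least almost-everywhere upper bound of the functions $|\partial_v(f\circ u)|$, for $f$ 1-Lipschitz. Along almost every line with velocity $v$, the map $u$ is absolutely continuous with speed $s_z(v)$. Up to a null set, $\{z:s_z\text{ is a norm}\}$ is a countable union of sets on which $u$ is a patch. Whenever $u|_K$ is a patch, its metric differential is $s_z$ almost everywhere on $K$.

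**(F3) Sobolev functions** [HKST, Chapters 6–7]. The space $W^{1,2}(X)$ is complete, and $|Df|$ is the smallest element of the $L^2$-closure of the set of square-integrable upper gradients of $f$.

**(F4) Density** [F, 2.10.19]. If $E\subset X$ is Borel, then $\mathcal H^2(E\cap B(x,r))=o(r^2)$ for almost every $x\notin E$.

**(F5) Hex** [Ga]. Consider a finite connected graph with four nonempty vertex sets, called its left, right, bottom and top sides. A *horizontal crossing* is a simple path from left to right, and a *vertical crossing* is one from bottom to top. Call the graph a *board* if, for every vertex set $S$, exactly one of the following holds: $S$ contains a horizontal crossing, or its complement contains a vertical crossing. The Hex theorem says that a square grid, triangulated by parallel diagonals, is a board.

## 3. Sobolev maps from square tilings

Through Section 6, $X$ is a length surface. A *quadrilateral* $Q\subset X$ is an embedded copy of $[0,1]^2$. Its left, right, bottom and top sides are denoted $\mathsf L,\mathsf R,\mathsf B,\mathsf T$.

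**Proposition 1.** *Let $Q$ be a quadrilateral with rectifiable boundary. There are $u\in W^{1,2}(\square,Q)$, $\rho\in L^2(\square)$ and $a_1,a_2>0$ with $a_1a_2\le36$ such that:*

*(a) $s_z(e_k)\le a_k\rho(z)$ almost everywhere, for $k=1,2$;*

*(b) $\int_{u^{-1}(A)}\rho^2\le\mathcal H^2(A)$ for all Borel sets $A$;*

*(c) for each side $\mathsf S$ of $Q$, the function $\operatorname{dist}(u,\mathsf S)$ has zero trace on the corresponding side of $\square$.*

We need two lemmas.

**Lemma 2.** *For every board there is a tiling of a rectangle $(0,1]\times(0,b]$ by half-open squares, indexed by some of the vertices, with the following property. Each horizontal line through the rectangle meets exactly the squares of a horizontal crossing, in order. The same holds for vertical lines and vertical crossings.*

*Proof.* On a board, every horizontal crossing meets every vertical one. Also, a set that meets all crossings of one kind contains a crossing of the other kind.

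Let $w=(w_i)$ be the point of least Euclidean norm in the convex hull of the indicator vectors of vertical crossings. Put $b=\sum w_i^2>0$, and call $w(S)=\sum_{i\in S}w_i$ the weight of $S$. Every vertical crossing $\beta$ has weight $\langle w,1_\beta\rangle\ge|w|^2=b$, by minimality. Every horizontal crossing has weight at least $1$, since it meets all vertical ones.

Let $p_i$ and $q_i$ be the least weights of paths to $i$ from the left and from the bottom, endpoints included. Set
$$I_i=(p_i-w_i,p_i],\qquad J_i=(q_i-w_i,q_i],\qquad A_t=\{i:t\in J_i\}.$$
For $0<t\le b$, the set $A_t$ meets each vertical crossing at its first vertex with $q_i\ge t$. So $A_t$ contains a horizontal crossing, and $w(A_t)\ge1$. But
$$\int_{\mathbb R}w(A_t)\,dt=\sum w_i^2=b.$$
Hence the left-continuous step function $t\mapsto w(A_t)$ is the indicator of $(0,b]$. All vertices of $A_t$ have positive weight, so for $0<t\le b$ the set $A_t$ is itself a horizontal crossing, of the least possible weight $1$. Its initial segments are therefore also minimizing. Thus the intervals $I_i$, $i\in A_t$, partition $(0,1]$ in order.

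The same argument applies with the directions, and the numbers $1$ and $b$, exchanged. The nonempty squares $I_i\times J_i$ form the required tiling. ∎

**Lemma 3.** *Let $Q$ be as in Proposition 1. For each $n$ there is a board $G_n$ whose vertices carry points $x_i\in Q$ and numbers $0<r_i\le1/n$, such that:*

*(1) $d(x_i,x_j)\le3(r_i+r_j)$ for adjacent vertices $i,j$;*

*(2) if $i$ lies in a side of $G_n$, then $x_i$ is within $3r_i$ of that side of $Q$;*

*(3) $\limsup_n\sum_{i\in G_n}\eta(x_i)r_i^2\le\int_Q\eta\,d\mathcal H^2$ for every continuous $\eta\ge0$.*

*Proof.* Let $d_Q\ge d$ be the intrinsic metric of $Q$. It agrees locally with $d$ in the interior. To join a point of $Q$ to a nearby boundary point, follow a short curve in $X$ until it hits $\partial Q$, and then follow $\partial Q$. This shows that $d_Q$ induces the same topology as $d$, so $(Q,d_Q)$ is compact and geodesic. Both metrics give the same $\mathcal H^2$, since $\partial Q$ has finite length.

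*Covering.* Cover $Q$ by finitely many relatively open sets $U_i$, of $d_Q$-diameters $0<r_i\le1/n$, with $\sum r_i^2\le\mathcal H^2(Q)+1/n$. Pick $x_i\in U_i$ and put $\mu_n=\sum r_i^2\delta_{x_i}$. If $C$ is a compact subset of a relatively open set $O$, then for large $n$ the sets $U_i$ with $x_i\in O$ cover $C$. Hence $\liminf\mu_n(O)\ge\mathcal H^2(O)$. Together with the bound on total mass, this gives $\mu_n\to\mathcal H^2|_Q$ weakly. So (3) holds, even if some indices are later discarded.

*Disjoint connected cells.* We use the following Voronoi rule twice. Given finitely many compact sets $C_i$ and numbers $c_i$, assign each point $y$ to the least index $i$ minimizing $\operatorname{dist}(y,C_i)-c_i$. Then every shortest path from $y$ to $C_i$ is assigned entirely to $i$, because along it the $i$-th function decreases at unit speed and no other decreases faster.

Apply the rule to the functions $d_Q(\cdot,x_i)-r_i$, whose minimum is nowhere positive. It partitions $Q$ into sets $V_i\subset\bar B(x_i,r_i)$, each containing the geodesics from its points to $x_i$.

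Identify $Q$ with $[0,1]^2$. Choose $\delta>0$ so that points at Euclidean distance at most $6\delta$ have $d$-distance at most $\min r_i$. Take a finite Euclidean $\delta$-net in $Q$, and discard the indices $i$ for which $V_i$ contains no net point. Join each net point in $V_i$ to $x_i$ by a $d_Q$-geodesic, and let $C_i\subset V_i$ be the union of these geodesics. The $C_i$ are disjoint, compact and connected.

*The board.* Take a triangulated grid as in (F5), with mesh at most $\delta$. Let $\hat C_i$ consist of the vertices of the closed triangles meeting $C_i$. These sets are connected in the grid, and they are disjoint if the grid is fine enough. Give the edges their Euclidean lengths, and apply the Voronoi rule in the grid to the $\hat C_i$, with $c_i=0$. This partitions the vertices into connected sets $P_i\supset\hat C_i$.

Every vertex is within Euclidean distance $3\delta$ of some $\hat C_j$, and grid distance is at most $\sqrt2$ times Euclidean distance. So each vertex of $P_i$ is within Euclidean distance $3\sqrt2\delta+\sqrt2\delta<6\delta$ of $C_i$. Therefore $P_i\subset\bar B(x_i,2r_i)$.

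Let $G_n$ be obtained by contracting each $P_i$ to a vertex $i$, which belongs to a side if $P_i$ meets that side. Since the $P_i$ are connected, a set $S$ of indices contains a crossing of either kind exactly when $\bigcup_{i\in S}P_i$ does. So $G_n$ is a board. Adjacent grid vertices have $d$-distance at most $\min r_i$, and (1) and (2) follow. ∎

*Proof of Proposition 1.* Apply Lemma 2 to $G_n$ and stretch the rectangle vertically onto the unit square. Tile $i$ now has width $w_i$ and height $w_i/b$. Define
$$u_n=x_i\quad\text{and}\quad\rho_n=\frac{r_i\sqrt b}{w_i}\quad\text{on tile }i,\qquad a_{1,n}=\frac6{\sqrt b},\quad a_{2,n}=6\sqrt b.$$
The integral of $\rho_n^2$ over tile $i$ is $r_i^2$, so $(\rho_n)$ is bounded in $L^2$. The integral of $a_{k,n}\rho_n$ along a segment traversing tile $i$ in direction $e_k$ is $6r_i$. Summing (1) and (2) along crossings gives, for $h>0$ and points in $\square$,
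$$
\begin{aligned}
d(u_n(z),u_n(z+he_k))&\le a_{k,n}\int_0^h\rho_n(z+te_k)\,dt+\frac6n,\\
\operatorname{dist}(u_n(z),\mathsf L)&\le a_{1,n}\int_0^{z_1}\rho_n(t,z_2)\,dt+\frac3n,
\end{aligned}\tag{3.1}
$$
and likewise for the other three sides.

On a whole horizontal line, $a_{1,n}\int\rho_n$ bounds both $\operatorname{dist}(\mathsf L,\mathsf R)$ and the variation of $u_n$. The analogous statement holds vertically. Integrating over the lines shows that $a_{1,n}$ and $a_{2,n}$ are bounded away from zero. Their product is $36$, so they are also bounded above. Consequently $f\circ u_n$ is bounded in $BV(\square)$ for each Lipschitz function $f$.

Apply $BV$ compactness to the functions $d(y,u_n)$, with $y$ in a countable dense subset of $Q$. Since $Q$ is compact, a diagonal subsequence satisfies $u_n\to u$ almost everywhere. We may also assume $a_{k,n}\to a_k$ and $\rho_n\rightharpoonup\rho$ in $L^2$.

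As functions of $z$, both sides of (3.1) converge weakly in $L^2$. So the inequalities hold almost everywhere for $u,\rho,a_k$, without the error terms. By difference quotients, the first gives $|\partial_k(f\circ u)|\le a_k\rho$ for every 1-Lipschitz $f$. By (F2), $u$ is Sobolev and (a) holds. The second inequality and its analogues give (c).

Finally, for continuous $\eta\ge0$ we have $\sqrt{\eta(u_n)}\,\rho_n\rightharpoonup\sqrt{\eta(u)}\,\rho$. Hence, by (3),
$$\int\eta(u)\rho^2\le\liminf_n\sum_i\eta(x_i)r_i^2\le\int_Q\eta\,d\mathcal H^2 .$$
This proves (b). ∎

## 4. A rectifiable set that carries all curves

Call $u\in W^{1,2}(\square,X)$ *tame* if there is a constant $C$ such that
$$\int_{u^{-1}(A)}|Du|^2\le C\,\mathcal H^2(A)\quad\text{for all Borel }A\subset X.$$
The maps of Proposition 1 are tame. A *tame patch* is a patch that is the restriction of a tame map.

Since $\mathcal H^2$ is $\sigma$-finite, we can choose countably many tame patches $u_j|_{K_j}$ such that
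$$E=\bigcup_j u_j(K_j)$$
contains the image of every tame patch, up to a null set.

**Lemma 4.** *There is a Borel set $N$ with $\mathcal H^2(N)=0$ such that every unit-speed curve $\gamma$ satisfies $\gamma(t)\in E\cup N$ for almost every $t$.*

*Proof.* Call $x$ *regular* if there are two rectifiable arcs $\mathsf L,\mathsf B$ starting at $x$ such that
$$d(p,x)+d(q,x)\le2d(p,q)\qquad(p\in\mathsf L,\ q\in\mathsf B).\tag{4.1}$$
By (F1), $\gamma(t)$ is regular for almost every $t$: take arcs inside $\gamma([t-\varepsilon,t])$ and $\gamma([t,t+\varepsilon])$ for small $\varepsilon$. By (F4), it therefore suffices to prove, for every regular $x$ and all small $r$, that
$$r^2\le72\,\mathcal H^2(E\cap B(x,3r)).\tag{4.2}$$

By (4.1), the two arcs meet only at $x$. Shorten them to lie in an open neighbourhood $V\cong\mathbb R^2$ of $x$. The set $V\setminus\{x\}$ is open and connected in a length space, so it contains a rectifiable arc from $\mathsf L$ to $\mathsf B$. Pass to a subarc meeting $\mathsf L$ only at its initial point and $\mathsf B$ only at its final point, and shorten $\mathsf L,\mathsf B$ to end there. Split the new arc into two parts $\mathsf T,\mathsf R$. By the Schoenflies theorem, the four arcs bound a quadrilateral with corner $x$. Let $u$ be given by Proposition 1.

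For $r$ smaller than the distances between opposite sides, put
$$F=\min\{\operatorname{dist}(u,\mathsf L),r\},\qquad G=\min\{\operatorname{dist}(u,\mathsf B),r\},\qquad \Delta=\det D(F,G).$$
By (c), $F$ has traces $0$ and $r$ on the left and right, and $G$ has traces $0$ and $r$ on the bottom and top. Hence
$$\int_\square\Delta=r^2 .$$
For smooth functions this is Stokes' formula. In general, reflect $F-rz_1$ oddly across the vertical sides and evenly across the horizontal ones, treat $G-rz_2$ symmetrically, and mollify. This gives smooth $W^{1,2}$ approximations with the same prescribed boundary values.

By (a), $|\Delta|\le2a_1a_2\rho^2\le72\rho^2$. Moreover, at almost every $z$ with $\Delta(z)\ne0$, two things hold.

- Both $F(z)<r$ and $G(z)<r$. So $u(z)$ is at distance less than $r$ from some $p\in\mathsf L$ and some $q\in\mathsf B$. By (4.1), $2d(u(z),x)<2r+2d(p,q)<6r$.
- The seminorm $s_z$ is a norm, since it dominates $|d_zF|$ and $|d_zG|$. By (F2) and the choice of $E$, almost every such $z$ has $u(z)\in E$.

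Thus $\Delta$ vanishes almost everywhere outside $u^{-1}(E\cap B(x,3r))$, and (b) gives (4.2). ∎

## 5. A formula for the minimal weak upper gradient

Replace the $K_j$ by Borel subsets so that their images partition $E$. For almost every $x=u_j(z)$ with $z\in K_j$, let $\|\cdot\|_x$ be the norm dual to the metric differential $s_z$ of $u_j$. For a function $f$ on $X$ such that all $f\circ u_j$ are Sobolev, put
$$df(x)=d_z(f\circ u_j).$$
Off $E$, put $df=0$ and $\|df\|=0$. The map $f\mapsto df$ is linear.

**Lemma 5.** *If $f\in W^{1,2}(X)$, then $df$ is defined and $|Df|=\|df\|$ almost everywhere.*

*Proof.* Let $g\in L^2$ be an upper gradient of $f$, and let $u=u_j$. Tameness gives $g(u)|Du|\in L^2(\square)$. By (F2) and Fubini's theorem, for each vector $v$ the function $f\circ u$ is absolutely continuous on almost every line parallel to $v$, and
$$|\partial_v(f\circ u)(z)|\le g(u(z))\,s_z(v).$$
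So $f\circ u\in W^{1,2}(\square)$. Using a countable dense set of $v$, we get $\|df\|\le g$ almost everywhere. By (F3), $\|df\|\le|Df|$.

For the converse, recall that $f\circ u_j$ and its gradient agree with a $C^1$ function and its gradient outside a set of arbitrarily small measure. Together with (F1), this gives countably many Borel sets $E_l\subset E$, covering almost all of $E$, such that
$$|f(y)-f(x)|\le\bigl(\|df(x)\|_x+o(1)\bigr)\,d(x,y)\qquad\text{as }E_l\ni y\to x\in E_l .$$
Define $h=\|df\|$ on $\bigcup E_l$, $h=\infty$ on the rest of $E\cup N$, and $h=0$ elsewhere. Then $h=\|df\|$ almost everywhere.

Let $\gamma$ be a unit-speed curve with $f\circ\gamma$ absolutely continuous. By Lemma 4, for almost every $t$ either $h(\gamma(t))=\infty$, or $t$ is a non-isolated point of some $\gamma^{-1}(E_l)$. Therefore
$$|(f\circ\gamma)'(t)|\le h(\gamma(t))\quad\text{for almost every }t.\tag{5.1}$$
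This applies whenever $\int_\gamma g\,ds<\infty$. So $h+\varepsilon g$ is an upper gradient of $f$ for every $\varepsilon>0$, and $|Df|\le\|df\|$. ∎

## 6. Proof of the theorem

We compare all three conditions with a fourth:

*(iv) The norm $\|\cdot\|_x$ is Euclidean for almost every $x\in E$.*

Recall that a norm is Euclidean exactly when its dual is.

**(iii) ⇒ (i).** By (F2), almost every point with nondegenerate $s_z$ lies in the domain of a patch, so $s_z$ is Euclidean there. Degenerate seminorms are always Euclidean.

**(i) ⇒ (iv).** Cover $\square$ by countably many discs and apply (ET) to the restrictions of the $u_j$.

**(iv) ⇒ (iii).** Let $\alpha:K\to X$ be a patch. Since $X$ is a length space, the restriction of $\alpha$ to a horizontal slice of $K$ extends to a Lipschitz curve: fill each gap with a constant-speed curve of length at most twice the distance between its endpoints. By Lemma 4, the image of each slice lies in $E\cup N$ up to an $\mathcal H^1$-null set. As $\alpha$ is bi-Lipschitz, Fubini's theorem gives $\mathcal H^2(\alpha(K)\setminus E)=0$. By (F1) and (iv), $\alpha$ is Euclidean.

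**(iv) ⇒ (ii).** By Lemma 5, the squared Sobolev norm is $\int(f^2+\|df\|^2)\,d\mathcal H^2$, which is a quadratic form.

**(ii) ⇒ (iv).** For Lipschitz functions $f,g$, put
$$P(f,g)=\|df+dg\|^2+\|df-dg\|^2-2\|df\|^2-2\|dg\|^2 .$$
By (ii) and Lemma 5, $\int P(f,g)\,d\mathcal H^2=0$ when $f,g$ have compact support.

To make this pointwise, let $f,g,\eta$ be Lipschitz, with $\eta$ compactly supported, and let $\theta_k(t)=\operatorname{dist}(t,\frac1k\mathbb Z)$. By the chain rule,
$$d(\eta\,\theta_k(f))=\pm\eta\,df+O(1/k)$$
almost everywhere, and likewise for $g$. Since $P$ does not depend on these signs,
$$0=\int P\bigl(\eta\,\theta_k(f),\eta\,\theta_k(g)\bigr)\,d\mathcal H^2\longrightarrow\int\eta^2P(f,g)\,d\mathcal H^2 .$$
As $\eta$ is arbitrary, $P(f,g)=0$ almost everywhere.

Now extend $(u_j|_{K_j})^{-1}$ to a Lipschitz map $\varphi:X\to\mathbb R^2$. For each rational covector $\xi$ we have $d(\xi\circ\varphi)=\xi$ almost everywhere on $u_j(K_j)$. So for almost every $x\in E$ the norm $\|\cdot\|_x$ satisfies the parallelogram law on rational covectors, and hence on all covectors. ∎

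## 7. The two companion theorems of [LS]

The proof of the theorem is complete. The same lemmas also give Theorems 1.2 and 1.3 of [LS], but for these we do quote deeper results.

**On every metric surface, (i) ⇔ (ii).** By [NR2, Theorem 1.2] and [NR1, Theorem 7.1], every quadrilateral $Q$ admits a Sobolev map $u:\bar{\mathbb D}\to Q$ that is a uniform limit of homeomorphisms and satisfies $\int_{u^{-1}(A)}|Du|^2\le\mathcal H^2(A)$ in our normalization. Precompose it with a conformal map from a rectangle, sending the corners to preimages of the corners of $Q$, and stretch the rectangle onto $\square$. This gives Proposition 1 without assuming that $\partial Q$ is rectifiable.

The closing arc in Lemma 4 can then be arbitrary, so Lemmas 4 and 5 hold, and (i) ⇒ (iv) ⇔ (ii) as before. For (iv) ⇒ (i), apply the Fubini argument to the patches of a Sobolev map. No gaps need filling, since the map is absolutely continuous on almost every horizontal line.

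**These conditions imply infinitesimal Hilbertianity for every locally finite Borel measure $\mu$.** We quote three results.

- Infinitesimal Hilbertianity is equivalent to the pointwise parallelogram law for $|Df|_\mu$ [Gi]. So it suffices to work on a compact neighbourhood $Y$ of each point.
- On $Y$, the energy $\int|Df|_\mu^2\,d\mu$ is the $L^2(\mu)$-relaxation of $\int(\operatorname{Lip}f)^2\,d\mu$ on Lipschitz functions, where $\operatorname{Lip}f$ is the pointwise Lipschitz constant [AGS].
- A $\sigma$-compact Lebesgue-null planar set has a Borel unit vector field $\tau$ such that every Lipschitz curve has velocity parallel to $\tau$ at almost all times it spends in the set [ACP].

Let $Z\subset Y$ be a $\sigma$-compact $\mathcal H^2$-null set carrying the singular part of $\mu|_Y$. For Lipschitz $f$, put $G_f=|Df|_\mu$ on $Z$ and $G_f=\|df\|$ on $Y\setminus Z$. Since (5.1) holds along every curve, $|Df|_\mu\le G_f\le\operatorname{Lip}f$ holds $\mu$-almost everywhere.

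Off $Z$, the $G_f$ satisfy the parallelogram law by (iv). For an $L$-Lipschitz map $\phi=(f,g)$, the set $\phi(Z)$ is Lebesgue-null. Its field $\tau$ gives $|D(\xi\circ\phi)|_\mu\le L|\xi(\tau\circ\phi)|$ almost everywhere on $Z$. The left side thus defines a degenerate, hence Euclidean, seminorm in $\xi$, so the parallelogram law holds on $Z$ too.

We finish as in [LS]. The energy is the relaxation of the quadratic form $\int G_f^2\,d\mu$, and is therefore quadratic. ∎
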